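\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newcommand{\na}{{\sf a}}
\newcommand{\nb}{{\sf b}}
\newcommand{\nr}{{\sf r}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bx}{{\bf x}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof of the Capacity Theorem for Bi-Directional Coded Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals exchange messages through a half-duplex relay that must decode both messages. Kim, Mitran and Tarokh found the capacity region of the protocol in which the terminals transmit together and the relay then replies. We give a short, self-contained proof of their theorem.

The region is defined by five inequalities. We read each as a single-user problem and treat all five by one argument in each direction. The two phases need no separate coding theorems, and the code uses no typical sets, decoding thresholds or arithmetic on messages.

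The same lemmas also give their inner and outer bounds for the three and four phase protocols, without random binning.
\end{abstract}

\section{Introduction}

Suppose that each of two terminals, $\na$ and $\nb$, holds a message for the other, and that a relay $\nr$ is available to help. If no node can transmit and listen at once, the exchange proceeds in phases. In the Multiple Access Broadcast (MABC) protocol, the terminals transmit together, the relay decodes both messages, and one transmission from the relay then serves both terminals.

Kim, Mitran and Tarokh \cite[Theorem 2]{KMT} determined the capacity region of this protocol. Their proof quotes the typical set analysis of the multiple access channel from \cite{CT}, and adds a second analysis in which the relay broadcasts a modular sum of the messages. The converse uses a version of the cut-set bound and the Fenchel--Bunt theorem. They also bound the regions of two longer protocols, using random binning for achievability.

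Independently, Oechtering, Schnurr, Bjelakovi\'c and Boche \cite{OSBB} solved the broadcast phase with one relay codeword for each pair of messages; see also \cite{Tuncel,Xie,KS}. They use a threshold decoder, a convex hull step and the Fenchel--Bunt theorem, and they quote the theorem of Ahlswede and Liao \cite{Ahlswede,Liao} for the first phase. This is the shortest earlier route that we know, and it takes two coding theorems and two converses. General methods for network achievability proofs, based on stochastic decoders or Poisson processes, appear in \cite{YAG,LA,LL}.

In this paper, we organize the proof by inequalities instead of by phases. Each inequality in the theorem names a receiver and a set of messages that it might get wrong. For each such pair, one sum of mutual informations governs both directions: below it no wrong candidate is preferred to the truth (Lemma~\ref{lem:direct}), and above it the messages cannot be recovered (Lemma~\ref{lem:converse}). All three nodes use the same decoding rule, and there is only one kind of error event. A linear dependence replaces the Fenchel--Bunt theorem. We quote only the inequalities of Markov, Chebyshev and Fano and the basic properties of entropy.

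The simplification lies in this arrangement; the individual estimates are known. Lemma~\ref{lem:direct} is a conditional form of the argument of Lomnitz and Feder \cite{LF}, whose bound goes back to Shannon \cite{Shannon} (see also \cite{PPV}). Lemma~\ref{lem:converse} is the usual calculation behind the cut-set bound \cite{CT}, and Lemma~\ref{lem:support} is Carath\'eodory's elimination argument. The relay codebook is that of \cite{OSBB}. Sorting wrong candidates by the messages in which they differ is standard for multiple access channels \cite{Gallager}.

Section~\ref{sec:prelim} gives the model and proves the three lemmas. Section~\ref{sec:mabc} proves the capacity theorem. Section~\ref{sec:hbc}, which is not needed for that proof, treats the other two protocols.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Definitions}

Alphabets are finite and logarithms are to base 2. Boldface denotes a sequence indexed by time, and $Y_{<k}$ denotes the terms of $\bY$ before time $k$.

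A block has $n$ slots, divided into consecutive phases of lengths $n_\ell$ with $n_\ell/n\to\Delta_\ell$. The protocol specifies which nodes transmit in each phase, and the others listen. Node $i$ has input $X_i$ and output $Y_i$. The input of a listening node and the output of a transmitting node are the constant $\varnothing$. The channel is memoryless: given the inputs of a slot, its outputs follow a fixed transition law and are independent of the messages and of earlier slots.

The messages $W_\na$ and $W_\nb$ are independent and uniform on sets of sizes $\lfloor 2^{nR_\na}\rfloor$ and $\lfloor 2^{nR_\nb}\rfloor$, where $R_\na,R_\nb\ge0$. For $S\subseteq\{\na,\nb\}$, write $W_S$ for the messages indexed by $S$ and $R_S$ for the sum of their rates. Each input of a node is a function of its own message, if it has one, and its earlier outputs. From its message and all its outputs, each terminal must decode the other message. The relay must decode both. A rate pair is \emph{achievable} if there are codes for which all these error probabilities, averaged over the messages, tend to zero as $n\to\infty$. The \emph{capacity region}, for fixed $\{\Delta_\ell\}$, is the closure of the set of achievable pairs.

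\subsection{Basic Results}

In the first two lemmas, $U$ is an input that the receiver does not know, $V$ is an input that it knows, and $Y$ is its observation.

\begin{lemma}
\label{lem:direct}
For each $n$, let $(U_k,V_k,Y_k)$ be at most $n$ independent triples whose laws come from a fixed finite list, with $U_k$ independent of $V_k$. Consider at most $2^{nR}$ further sequences $\bU'$, each distributed as $\bU$ and independent of $(\bU,\bV,\bY)$. If $\frac1n\sum_k I(U_k;Y_k|V_k)$ tends to a limit greater than $R$, then
\[
P\big[\,p(\bY|\bU',\bV)\ge p(\bY|\bU,\bV)\text{ for some }\bU'\,\big]\to0 .
\]
\end{lemma}
\begin{IEEEproof}
Given $(\bU,\bV,\bY)$, each $p(\bY|\bU',\bV)$ has mean $p(\bY|\bV)$. By Markov's inequality and the union bound, the probability in question is at most $E\min\{1,T\}$, where
\[
T:=2^{nR}\,\frac{p(\bY|\bV)}{p(\bY|\bU,\bV)},
\qquad
\log T=nR-\sum_k\log\frac{p(Y_k|U_k,V_k)}{p(Y_k|V_k)} .
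\]
The summands are independent and uniformly bounded, with means $I(U_k;Y_k|V_k)$. By Chebyshev's inequality, $\frac1n\log T$ tends in probability to a negative constant. Hence $E\min\{1,T\}\to0$.
\end{IEEEproof}

The sequences $\bU'$ need not be independent of one another.

\begin{lemma}
\label{lem:converse}
Let $W$ be uniform on $M$ values and independent of $Z$. Let $(U_k,V_k,Y_k)$ be triples such that $V_k$ is a function of $(Z,Y_{<k})$, and $Y_k$ is independent of $(W,Z,Y_{<k})$ given $(U_k,V_k)$. If $W$ can be estimated from $(Z,\bY)$ with error probability $\epsilon$, then
\[
(1-\epsilon)\log M-1\le\sum_k I(U_k;Y_k|V_k).
\]
\end{lemma}
\begin{IEEEproof}
By Fano's inequality, the left side is at most
\[
I(W;\bY|Z)=\sum_k\big[H(Y_k|Z,Y_{<k})-H(Y_k|W,Z,Y_{<k})\big].
\]
Conditioning does not increase entropy. So by the two hypotheses, the first entropy is at most $H(Y_k|V_k)$ and the second is at least $H(Y_k|U_k,V_k)$.
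\end{IEEEproof}

\begin{lemma}
\label{lem:support}
Every convex combination $\sum_q p(q)v_q$ of finitely many vectors $v_q\in[0,\infty)^5$ is bounded above, in each coordinate, by a single convex combination of at most five of them.
\end{lemma}
\begin{IEEEproof}
If more than five weights are positive, their vectors satisfy a nontrivial relation $\sum_q c_qv_q=0$. Choose its sign so that $\sum_q c_q\ge0$; then some $c_q$ is positive. Replace $p$ by $p-tc$, with $t$ as large as nonnegativity allows. This removes a vector, preserves the weighted sum, and does not increase the total weight. Repeat until at most five vectors remain. Then give the missing weight to one of them, or to any $v_q$ if none remains. No coordinate decreases.
\end{IEEEproof}

\subsection{Protocols}

We use the three protocols of \cite{KMT}. In the MABC protocol, $\na$ and $\nb$ transmit in phase 1 and $\nr$ transmits in phase 2. The Hybrid Broadcast (HBC) protocol has four phases, in which the transmitters are $\na$, then $\nb$, then both terminals, and finally $\nr$. The Time Division Broadcast (TDBC) protocol is the HBC protocol with its third phase omitted.

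\section{Performance Bounds}

\subsection{MABC Protocol}
\label{sec:mabc}

\begin{theorem}[Kim, Mitran and Tarokh]
\label{thm:mabc}
The capacity region of the MABC protocol is the set of nonnegative pairs $(R_\na,R_\nb)$ such that
\begin{align*}
R_\na&\le\min\big\{\Delta_1I(X_\na;Y_\nr|X_\nb,Q),\ \Delta_2I(X_\nr;Y_\nb|Q)\big\},\\
R_\nb&\le\min\big\{\Delta_1I(X_\nb;Y_\nr|X_\na,Q),\ \Delta_2I(X_\nr;Y_\na|Q)\big\},\\
R_\na+R_\nb&\le\Delta_1I(X_\na,X_\nb;Y_\nr|Q)
\end{align*}
for some law $p(q)p(x_\na|q)p(x_\nb|q)p(x_\nr|q)$ with $|{\cal Q}|\le5$. Terms multiplied by $\Delta_\ell$ refer to the channel of phase $\ell$.
\end{theorem}

\begin{IEEEproof}
The five inequalities all have the form
\begin{equation}
R_S\le\Delta_\ell\,I(U;Y|V,Q),
\label{eq:row}
\end{equation}
one for each row of the following table. A dash denotes a constant.
\begin{center}
\begin{tabular}{c|cccccc}
Row & Receiver & $S$ & $\ell$ & $U$ & $V$ & $Y$\\ \hline
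1 & $\nr$ & $\{\na\}$ & 1 & $X_\na$ & $X_\nb$ & $Y_\nr$\\
2 & $\nr$ & $\{\nb\}$ & 1 & $X_\nb$ & $X_\na$ & $Y_\nr$\\
3 & $\nr$ & $\{\na,\nb\}$ & 1 & $(X_\na,X_\nb)$ & -- & $Y_\nr$\\
4 & $\nb$ & $\{\na\}$ & 2 & $X_\nr$ & -- & $Y_\nb$\\
5 & $\na$ & $\{\nb\}$ & 2 & $X_\nr$ & -- & $Y_\na$
\end{tabular}
\end{center}
For a given row, $(U_k,V_k,Y_k)$ denotes these variables in slot $k$, and $k$ ranges over phase $\ell$.

\emph{Achievability:} Fix a law and a pair satisfying \eqref{eq:row}. Since the capacity region is closed, we may scale the rates by $1-\delta$. We may thus assume that in each row either \eqref{eq:row} is strict or $R_S=0$.

\emph{Random code generation:} Label the slots with values of $Q$, so that $n\Delta_\ell\,p(q)+o(n)$ slots of phase $\ell$ have label $q$. For phase 1, draw codewords $\bx_\na(w_\na)$ and $\bx_\nb(w_\nb)$ for all messages. For phase 2, draw a codeword $\bx_\nr(w_\na,w_\nb)$ for every pair of messages. All letters are independent, and a letter of node $i$ in a slot labelled $q$ has law $p(x_i|q)$.

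\emph{Encoding:} The terminals send the codewords of their messages. The relay sends the codeword of the pair that it decoded.

\emph{Decoding:} The \emph{candidates} of a node are the message pairs consistent with its own message; for the relay, all pairs are candidates. Each node selects a candidate whose codewords give the largest likelihood to what it heard.

\emph{Error analysis:} Fix the true pair $w$. We may assume that the relay sends $\bx_\nr(w)$ whatever it decodes. This changes nothing unless the relay has already erred, so it does not affect the probability that some node errs.

If a node errs, one of its candidates $w'\ne w$ has likelihood at least that of $w$. Let $S$ be the set of coordinates in which $w'$ differs from $w$. The node and the set $S$ determine a row of the table. That row accounts for at most $2^{nR_S}$ candidates, and for none if $R_S=0$. Passing from $w$ to $w'$ keeps $\bV$ and replaces $\bU$ by a copy $\bU'$ independent of $(\bU,\bV,\bY)$. By the choice of labels,
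\[
\frac1n\sum_kI(U_k;Y_k|V_k)\to\Delta_\ell\,I(U;Y|V,Q).
\]
Lemma~\ref{lem:direct} now shows that each of the five rows contributes a vanishing error probability. The bound is the same for every $w$, and for each $n$ some choice of codewords does at least as well as the average.

\emph{Converse:} Take codes achieving $(R_\na,R_\nb)$. In each row, apply Lemma~\ref{lem:converse} with $W=W_S$ and with $Z$ the remaining message, if any. The terminals hear nothing in phase 1, so $V_k$ is a function of $Z$. The conditional independence holds because the channel is memoryless, and the receiver of the row decodes $W_S$ from $(Z,\bY)$. Therefore
\begin{equation}
R_S\le\frac1n\sum_kI(U_k;Y_k|V_k)+o(1).
\label{eq:sum}
\end{equation}

Let $Q$ consist of one uniformly chosen slot from each phase, and let $p(x_i|q)$ be the law of the input of node $i$ in the chosen slot of its phase. (For an empty phase, use any input law.) In each slot of phase 1, $X_\na$ and $X_\nb$ are independent, being functions of independent messages. So this law has the required product form, and \eqref{eq:sum} becomes
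\[
R_S\le\frac{n_\ell}{n}\,I(U;Y|V,Q)+o(1).
\]
Lemma~\ref{lem:support}, applied to the vectors of the five numbers $I(U;Y|V,Q=q)$, preserves these five inequalities while reducing $Q$ to five values. Such laws form a compact set on which the mutual informations are continuous. Passing to a convergent subsequence gives \eqref{eq:row}. The same compactness shows that the stated region is closed, so it contains the capacity region.
\end{IEEEproof}

\emph{Remark:} In \cite{KMT} the region is written as the closure of the set given by strict inequalities. Subtracting $\delta$ from both rates makes all five inequalities strict, so that closure, taken in the plane, has exactly the nonnegative points of Theorem~\ref{thm:mabc}. If some law makes all five bounds positive, one may also restrict to nonnegative pairs before taking the closure: time-share with that law with weight $\delta$, scale the rates by $1-\delta$, and apply Lemma~\ref{lem:support}. If no law does, then no nonnegative pair satisfies the strict inequalities, and the first reading is needed.

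\emph{Remark:} If the relay is not required to decode, the four inequalities other than row 3 remain necessary, as noted in \cite{KMT}. Indeed, from $W_\nb$ and the relay's outputs one can simulate phase 2 and the decoder of $\nb$. The best deterministic estimate of $W_\na$ does at least as well, so Lemma~\ref{lem:converse} still applies to row 1. Row 2 is symmetric.

\subsection{TDBC and HBC Protocols}
\label{sec:hbc}

Only the table changes for the longer protocols. We state the results for HBC, which are Theorems 5 and 6 of \cite{KMT}. Omitting phase 3 from the statements and proofs gives Theorems 3 and 4 of \cite{KMT} for TDBC, where \eqref{eq:h3} is redundant in the inner bound. Write $I_\ell$ for a mutual information in phase $\ell$, conditioned also on $Q$.

\begin{theorem}
\label{thm:inner}
The HBC capacity region contains every nonnegative pair such that
\begin{align}
R_\na&\le\Delta_1I_1(X_\na;Y_\nr)+\Delta_3I_3(X_\na;Y_\nr|X_\nb),\label{eq:h1}\\
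R_\nb&\le\Delta_2I_2(X_\nb;Y_\nr)+\Delta_3I_3(X_\nb;Y_\nr|X_\na),\label{eq:h2}\\
R_\na+R_\nb&\le\Delta_1I_1(X_\na;Y_\nr)+\Delta_2I_2(X_\nb;Y_\nr)+\Delta_3I_3(X_\na,X_\nb;Y_\nr),\label{eq:h3}\\
R_\na&\le\Delta_1I_1(X_\na;Y_\nb)+\Delta_4I_4(X_\nr;Y_\nb),\label{eq:h4}\\
R_\nb&\le\Delta_2I_2(X_\nb;Y_\na)+\Delta_4I_4(X_\nr;Y_\na)\label{eq:h5}
\end{align}
for some law $p(q)p_1(x_\na|q)p_2(x_\nb|q)p_3(x_\na|q)p_3(x_\nb|q)p_4(x_\nr|q)$ with ${\cal Q}$ finite.
\end{theorem}
\begin{IEEEproof}
Use the code of Theorem~\ref{thm:mabc}, with each codeword covering all phases in which its node transmits and each letter drawn from the law of its phase and label. In each row, let $k$ range over all slots in which the receiver listens. Keep rows 1--3, and take $U=(X_\na,X_\nr)$ in row 4 and $U=(X_\nb,X_\nr)$ in row 5.

The relay still decodes before it transmits, and a wrong candidate still keeps $\bV$ and replaces $\bU$ by an independent copy. The five limits of $\frac1n\sum_kI(U_k;Y_k|V_k)$ are now the right sides of \eqref{eq:h1}--\eqref{eq:h5}. The error analysis therefore applies unchanged.
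\end{IEEEproof}

\begin{theorem}
\label{thm:outer}
The HBC capacity region is contained in the region of Theorem~\ref{thm:inner}, modified as follows. The first mutual informations in \eqref{eq:h1} and \eqref{eq:h2} become $I_1(X_\na;Y_\nr,Y_\nb)$ and $I_2(X_\nb;Y_\nr,Y_\na)$, the law $p_3(x_\na,x_\nb|q)$ is arbitrary, and $|{\cal Q}|\le5$.
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:converse} to all $n$ slots, with $W=W_S$, with $Z$ the remaining message, and with the following variables.
\begin{center}
\begin{tabular}{c|cccc}
Row & $S$ & $U$ & $V$ & $Y$\\ \hline
1 & $\{\na\}$ & $X_\na$ & $(X_\nb,X_\nr)$ & $(Y_\nb,Y_\nr)$\\
2 & $\{\nb\}$ & $X_\nb$ & $(X_\na,X_\nr)$ & $(Y_\na,Y_\nr)$\\
3 & $\{\na,\nb\}$ & $(X_\na,X_\nb)$ & $X_\nr$ & $Y_\nr$\\
4 & $\{\na\}$ & $(X_\na,X_\nr)$ & $X_\nb$ & $Y_\nb$\\
5 & $\{\nb\}$ & $(X_\nb,X_\nr)$ & $X_\na$ & $Y_\na$
\end{tabular}
\end{center}
In each row, $(Z,\bY)$ consists of the messages and outputs of the nodes whose inputs form $V$. Hence $V_k$ is a function of $(Z,Y_{<k})$, and one of these nodes decodes $W_S$. The pair $(U_k,V_k)$ lists all inputs of slot $k$, which gives the conditional independence. So \eqref{eq:sum} holds in each row.

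Slots in which $U$ or $Y$ is constant contribute zero. Let $Q$ again consist of one uniformly chosen slot from each phase. The remaining terms, grouped by phase, give the five stated bounds with $n_\ell/n$ in place of $\Delta_\ell$, up to $o(1)$. Lemma~\ref{lem:support} and compactness finish the proof as before.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Ahlswede}
R.~Ahlswede, ``Multi-way communication channels,'' in \emph{Proc. 2nd Int. Symp. Inf. Theory}, Tsahkadsor, 1971, pp.~23--52.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Gallager}
R.~G. Gallager, ``A perspective on multiaccess channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~2, pp.~124--142, 1985.

\bibitem{KMT}
S.~J. Kim, P.~Mitran, and V.~Tarokh, ``Performance bounds for bi-directional coded cooperation protocols,'' arXiv:cs/0703017, 2007.

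\bibitem{KS}
G.~Kramer and S.~Shamai, ``Capacity for classes of broadcast channels with receiver side information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.

\bibitem{LA}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' arXiv:1812.03616, 2018.

\bibitem{Liao}
H.~Liao, ``Multiple access channels,'' Ph.D. dissertation, University of Hawaii, 1972.

\bibitem{LL}
Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.

\bibitem{LF}
Y.~Lomnitz and M.~Feder, ``A simpler derivation of the coding theorem,'' arXiv:1205.1389, 2012.

\bibitem{OSBB}
T.~J. Oechtering, C.~Schnurr, I.~Bjelakovi\'c, and H.~Boche, ``Broadcast capacity region of two-phase bidirectional relaying,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, pp.~454--458, 2008; arXiv:cs/0703078.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

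\bibitem{Shannon}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Information and Control}, vol.~1, no.~1, pp.~6--25, 1957.

\bibitem{Tuncel}
E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1469--1482, 2006.

\bibitem{Xie}
L.-L. Xie, ``Network coding and random binning for multi-user channels,'' in \emph{Proc. Canadian Workshop Inf. Theory}, 2007.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\end{thebibliography}
\end{document}
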